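\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30truemm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\W}{\mathbb W}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\Pri}{\mathbf{\Delta}}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\qO}{q\Omega^{(m)}}
\newcommand{\DR}{\mathrm{DR}^{(m)}}
\DeclareMathOperator{\Hom}{Hom}
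\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\title{Gluing $q$-de Rham complexes of higher level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this article, we determine all the ways of gluing $q$-de Rham complexes of any level $m$ as $E_\infty$-algebras. For a class of coefficient rings $S$ containing $\Z_p[[q-1]]$ and $\F_p[[q-1]]$, the resulting ringed spaces form a category equivalent to that of smooth formal schemes over $W(S)/((p)_{[q]^{p^m}})$. When $S$ has characteristic $p$, this is a tilting equivalence for smooth formal schemes of mixed characteristic. We also solve the problem of coordinate independence over ramified bases: the $q$-de Rham complex of level $m$ over the integers of a $p$-adic field $K$ can be made functorial if and only if $K\subset K_0(\zeta_{p^{m+1}})$, where $K_0$ is the maximal unramified subfield. This condition is necessary even for a functor to the ordinary derived category.
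\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

This article concerns the dependence of $q$-de Rham complexes on coordinates. We ask when the complexes attached to local coordinates can be glued, and in how many ways.

Let $p$ be a prime. Scholze conjectured in \cite{Sch17} that the $q$-de Rham complex of a smooth $\Z$-algebra with \'etale coordinates is the value of a functor from smooth algebras to $E_\infty$-algebras. After work of Pridham \cite{Pri19}, Bhatt and Scholze proved the $p$-adic form of this conjecture by using $q$-crystalline and prismatic cohomology \cite{BS22}; see \cite{Wag25} for the global form. Their construction is relative to a $\delta$-ring, so it does not apply to a ramified ring of integers $\cO_K$. It also leaves open whether the local complexes can be glued in other ways. Scholze expected that the solution is not unique over a general base, and that there is none over $\F_p$ (see the introduction and the last section of \cite{Sch17}).

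In the crystalline theory, ramification is handled by Berthelot's divided powers of level $m$ \cite{Ber96}. The maximal ideal of $\cO_K$ has such divided powers when the ramification index satisfies $e\le p^m(p-1)$. Complexes computing the cohomology of level $m$ were found by Le Stum--Quir\'os \cite{LQ01} and Miyatani \cite{Miy15}. Li introduced the $q$-crystalline site of level $m$ in \cite{Li23}, and constructed $q$-analogs of both complexes in \cite{Li24}. These again require a $\delta$-ring as the base and a choice of coordinates.

The present article has two main results, which are new also for $m=0$. The first classifies all gluings. Let $S$ be an admissible coefficient ring (Definition \ref{adm}), for example $\Z_p[[q-1]]$, $\cO_K[[q-1]]$ or $\F_p[[q-1]]$. We prove that there is an equivalence
\[
\left\{\begin{array}{c}\text{spaces with a sheaf of $E_\infty$-$S$-algebras}\\ \text{which is locally a $q$-de Rham}\\ \text{algebra of level $m$}\end{array}\right\}
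\simeq
\left\{\begin{array}{c}\text{smooth formal schemes over}\\ S^\sharp:=W(S)/((p)_{[q]^{p^m}})\end{array}\right\}.
\]
No Frobenius, filtration or Galois action is given on the left. The ring $S^\sharp$ is $p$-torsion-free even if $p=0$ in $S$. Thus every gluing of $q$-de Rham complexes in characteristic $p$ comes from a unique formal scheme of mixed characteristic.

The second result identifies the $q$-analog of Berthelot's inequality. Let $k$ be a perfect field of characteristic $p$, and let $K$ be a finite totally ramified extension of $K_0=W(k)[1/p]$. Then the $q$-de Rham complex of level $m$ over $\cO_K$ can be made functorial if and only if
\[
K\subset K_0(\zeta_{p^{m+1}}).
\]
If this holds, the functor is obtained from prismatic cohomology, although a ramified $\cO_K$ is not a $\delta$-ring. If it fails, there is no functor even on polynomial algebras, with values in the ordinary derived category and without any multiplicative structure.

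The sections are organized as follows. In Section \ref{sec1}, we define $q$-de Rham algebras of level $m$ (Definition \ref{qdr}) by means of the cosimplicial rings of \cite{Li24}, and compare them with prismatic cohomology (Proposition \ref{comp}).

In Section \ref{sec2}, we compute all $E_\infty$-maps between two such algebras (Theorem \ref{aff}). We first describe their maps to ordinary rings by the Witt vector formula of Drinfeld \cite{Dri24} and Bhatt--Lurie \cite{BL22}; related affineness results are in \cite{MM25}. The main step is then a calculation of invariants in a ring of Witt vectors (Proposition \ref{inv}). The rigidity theorems in \cite[\S18]{BS22} and \cite{LM21} concern endomorphisms of a whole cohomology functor, whereas here each algebra is considered on its own.

In Section \ref{sec3}, we prove the equivalence above (Theorem \ref{glob}). For perfect $S$, it is a counterpart for smooth formal schemes of the tilting equivalence of \cite{Sch12} (Corollary \ref{tilt}). In that case, the full faithfulness is close in spirit to the reconstruction of normal formal schemes from their $v$-sheaves in \cite[\S18.4]{SW20}. We also deduce a criterion for lifting to characteristic zero (Corollary \ref{lift}).

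In Section \ref{sec4}, we classify the functorial $q$-de Rham theories over a base ring (Theorem \ref{class}), which confirms the two expectations of Scholze in the $p$-adic $E_\infty$ setting. We then show that a much weaker kind of functoriality forces the Frobenius of the base to lift (Proposition \ref{frob}), and prove the criterion for $\cO_K$ (Theorem \ref{ram}). Wagner's non-existence theorem \cite{Wag24} concerns a different complex, the $q$-Hodge complex.

Throughout, $m\ge0$ is fixed, $N:=p^{m+1}$, and $(n)_q:=1+q+\dots+q^{n-1}$. Unless otherwise stated, ``complete'' means derived $(p,q-1)$-complete, and $\hot$ is the completed derived tensor product. We write $\Map$ for spaces of $E_\infty$-algebra maps. For a scheme or an algebra over a base of characteristic $p$, the superscript $(r)$ denotes the pullback along the $r$-th power of the Frobenius of the base.

\section{$q$-de Rham algebras of higher level}\label{sec1}

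In this section, we introduce the local models which will be glued. We begin with the coefficients.

\begin{defi}\label{adm}
A complete $\Z_p[[q-1]]$-algebra $S$ is \textit{admissible} if one of the following holds:
\begin{enumerate}
\item[(a)] $(p,q-1)$ is a regular sequence in $S$.
\item[(b)] $p=0$ in $S$, the element $q-1$ is a non-zero-divisor, and the Frobenius map $S/(q-1)\to S/(q-1)^p$ is injective.
\end{enumerate}
\end{defi}

For example, (a) holds for $A[[q-1]]$ if $A$ is $p$-complete and $p$-torsion-free. Condition (b) holds for a complete valuation ring of rank one and characteristic $p$ if $0<|q-1|<1$.

Fix an admissible $S$. Put $\Lambda=\Z_p[[q-1]]$ in case (a) and $\Lambda=\F_p[[q-1]]$ in case (b). We write $\ol S=S/(p,q-1)$, and $\ol M=M\otimes^L_S\ol S=M\otimes^L_\Lambda\F_p$ for a complex $M$ of $S$-modules. A \textit{test algebra} is a complete $E_\infty$-$S$-algebra $T$ such that $\ol T$ is discrete. By lifting a basis of $\ol T$, we see that $T$ is an ordinary ring which is topologically free over $\Lambda$. A map $T\to T'$ of test algebras is a \textit{cover} if $\ol T\to\ol{T'}$ is faithfully flat.

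We denote the Frobenius of any $\delta$-ring by $\phi$. Rings of Witt vectors are regarded as $\Z_p[[q-1]]$-algebras through $q\mapsto[q]$. For a test algebra $T$ and $n\ge1$, put
\[
\W=W(S),\qquad \omega=(p)_{[q]^{p^m}},\qquad T^\sharp=W(T)/\omega,\qquad T^\sharp_n=W_n(T)/(\omega,p^n).
\]
On the $i$-th graded piece $T$ of the $V$-filtration, $\omega$ acts by the nonzero element $(p)_{q^{p^{m+i}}}$ of $\Lambda$. Hence $\omega$ is a non-zero-divisor in the complete rings $W_n(T)$ and $W(T)$. Moreover, $W_n(T)/\omega$ is $p$-torsion-free in case (a) and killed by $p^n$ in case (b). It follows that $T^\sharp=\varprojlim T_n^\sharp$. The kernel of $S^\sharp/p\to\ol S$ is nilpotent, since $V(a)V(b)=pV(ab)$ and $\omega\equiv([q]-1)^{p^m(p-1)}$ modulo $p$. The same is then true for $S_n^\sharp\to\ol S$.

\begin{lem}\label{reg}
The sequence $(p,[q]-1)$ is regular in $\W$. In particular, $\W$ is topologically free over $\Z_p[[q-1]]$, the ring $S^\sharp$ is $p$-complete and $p$-torsion-free, and $(\W,(\omega))$ is a bounded prism.
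\end{lem}
\begin{proof}
In case (a), the sequence acts on the $i$-th graded piece of the $V$-filtration as the regular sequence $(p,q^{p^i}-1)$, and we pass to the limit.

In case (b), put $S'=S[1/(q-1)]$. By hypothesis, an element of $S'$ whose $p$-th power lies in $S$ belongs to $S$. As $S$ is $(q-1)$-adically separated, it is therefore reduced, and $\W$ is $p$-torsion-free. Since $p(s_0,s_1,\dots)=(0,s_0^p,s_1^p,\dots)$, we also get $\W\cap pW(S')=p\W$. Now $[q]-1$ is a unit of $W(S')$, so it acts injectively on $\W/p$.
\end{proof}

A \textit{framed algebra} is a complete $S$-algebra $P$ with a completely \'etale map $S[\ul x]=S[x_1,\dots,x_d]\to P$. It is again admissible. In case (b), this follows from the flatness of $P$ and the faithful flatness of the relative Frobenius.

Let $\wt P$ be the complete and completely \'etale $\W[\ul x]$-algebra lifting $P$. It has a unique $\delta$-structure over $\W$ with $\delta(x_i)=0$ \cite[Lemma 2.18]{BS22}. Put $\wt P^{(r)}=\wt P\hot_{\W,\phi^r}\W$. The relative Frobenius identifies it with a subring of $\wt P$ which is completely \'etale over $\W[\ul x^{p^r}]$, and
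\begin{equation}\label{basis}
\wt P=\bigoplus_{0\le b_1,\dots,b_d<p^r}\wt P^{(r)}\ul x^{\ul b},
\end{equation}
as one checks modulo $(p,\omega)$. We set
\[
P^{(r)}=\wt P^{(r)}\hot_\W S\subset P,\qquad R=\wt P^{(m+1)}/\omega .
\]
Thus $R$ is a $p$-completely \'etale $S^\sharp[\ul x^N]$-algebra lifting $\ol P^{(m+1)}$. By the topological invariance of the \'etale site, every such algebra arises from some $P$.

Let $\gamma_i$ be the $\delta$-automorphism of $\wt P$ over $\W$ which multiplies $x_i$ by $[q]$, fixes the other coordinates, and is the identity modulo $[q]-1$. It preserves $\wt P^{(r)}$, on which it is the identity modulo $[q]^{p^r}-1$. The $\gamma_i$ define an action of $\Gamma=\Z^d$ on $\wt P$ and on $P$.

Let $\wt P(\bullet)$ be the cosimplicial ring $P^{(m)}_{\wt P/\W,[q]}(\bullet)$ of \cite[\S3]{Li24}. By \cite[Theorem 2.12, Propositions 2.15 and 3.1]{Li24}, $\wt P(r)$ is the $r$-th completed tensor power over $\wt P$ of
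\begin{equation}\label{env}
\wt P(1)=\wt P[\ul\xi]\left[\frac{\phi^{m+1}(\ul\xi)}{\omega}\right]^{\delta,\wedge},\qquad \delta(x_i+\xi_i)=0,
\end{equation}
and $\wt P(1)$ is the completed $m$-$q$-PD polynomial algebra. The two maps $\wt P\to\wt P(1)$ send $x_i$ to $x_i$ and to $x_i+\xi_i$. Put $P(\bullet)=\wt P(\bullet)\hot_\W S$. It can be described without Witt vectors: $P(1)$ is the completed free $P$-module on the symbols $\ul\xi^{\{\ul k\}_{(m),q}}$, with the product and coproduct given in \cite[Proposition 2.14 and Theorem 3.2]{Li24}. The two complexes of that article are quotients of the normalization of such a cosimplicial ring.

\begin{defi}\label{qdr}
We put $\qO_P=\Tot P(\bullet)$. A \textit{$q$-de Rham algebra of level $m$} over $S$ is an $E_\infty$-$S$-algebra which is isomorphic to $\qO_P$ for some framed algebra $P$.
\end{defi}

We compare it with the prismatic cohomology $\Pri:=\Pri_{R/\W}$. Call an object $E$ of the prismatic site of $R/\W$ \textit{free} if $(p,\omega)$ is regular in $E$, and $E/(p,\omega)$ has a basis over $R/p$ containing $1$. By (\ref{basis}), $\wt P$ is free. Call a module over an $E_\infty$-ring \textit{cellular} if it is the colimit of a sequence $0=M_0\to M_1\to\cdots$ whose successive cofibers are direct sums of copies of the ring, without shifts. Cellular modules are stable under tensor product and base change. They are free over a discrete ring, and they lie in $D^{\ge0}$ if the ring does.

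\begin{lem}\label{cell}
If $E$ is free, then the cofiber of $\Pri/(p,\omega)\to E/(p,\omega)$ is cellular. Consequently, for any $\W$-algebra map from $\Pri$ to a test algebra $T$, the map $T\to T\hot_\Pri E$ is a cover.
\end{lem}
\begin{proof}
Put $\Pri_1=\Pri/(p,\omega)$ and $E_1=E/(p,\omega)$. By the Hodge--Tate comparison \cite[Theorem 6.3]{BS22}, $H^*(\Pri_1)$ is an exterior algebra over $R/p$ on $d$ generators of degree one. So the graded module $E_1$ has a Koszul resolution whose $i$-th term is free on generators of degree $i$, and whose zeroth term is $H^*(\Pri_1)\otimes_{R/p}E_1$.

We realize this resolution by $\Pri_1$-modules. Put $Q_0=E_1$. Suppose that $H^*(Q_i)$ is the $i$-th syzygy, shifted so that its generators have degree zero. These generators define a map $F_i\to Q_i$ from a free module, and its cofiber $Q_{i+1}$ has the same property. Each $Q_i\to Q_{i+1}$ is zero on cohomology, so $\varinjlim Q_i=0$. Hence $E_1$ is the colimit of the fibers of $Q_0\to Q_i$, whose successive cofibers are the $F_i$. The unit is a basis element of $F_0$, which gives the first assertion. After base change to $\ol T$, we find that the reduction of $T\hot_\Pri E$ is a free $\ol T$-module with a basis containing $1$.
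\end{proof}

\begin{lem}\label{coprod}
Let $E,E'$ be free. Then $E\hot_\Pri E'$ is discrete, and it has a $\delta$-structure with the following property. For a complete $\omega$-torsion-free $\delta$-$\W$-algebra $G$, the $\delta$-maps $E\hot_\Pri E'\to G$ over $\W$ correspond to the pairs of $\delta$-maps $E\to G$, $E'\to G$ over $\W$ which induce the same map $R\to G/\omega$.
\end{lem}
\begin{proof}
The ring $D=E\hot_\W E'$ is completely flat over $\W$, so it is a bounded prism. The algebra $E\hot_\Pri E'$ is the pushout of the two $D$-algebra maps $\Pri\hot_\W D\to D$. By base change, these maps are obtained by applying derived prismatic cohomology $\Pri_{-/D}$ to the two maps $R\hot_{S^\sharp}D/\omega\to D/\omega$. This functor preserves sifted colimits by construction, and finite coproducts of polynomial algebras by the Hodge--Tate comparison. So it preserves all colimits, and
\[
E\hot_\Pri E'=\Pri_{Z/D},\qquad Z=(E/\omega)\hot_R(E'/\omega).
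\]
By \'etaleness, $Z$ is a direct factor of $Z'=(E/\omega)\hot_{S^\sharp[\ul x^N]}(E'/\omega)$. The latter is the derived quotient of $D/\omega$ by the elements $x_i^N\otimes1-1\otimes x_i^N$, and by flatness it is discrete and $p$-torsion-free. Let $f_i\in D$ lift these elements. By \cite[Example 7.9]{BS22}, $\Pri_{Z'/D}$ is the discrete ring $D[\ul f/\omega]^{\delta,\wedge}$. Its $\delta$-maps to $G$ are the $\delta$-maps $D\to G$ whose reduction modulo $\omega$ factors through $Z'$. Passing to the direct factor $Z$ gives the result.
\end{proof}

Let $\DR_P$ be the $q^{p^m}$-de Rham complex of $P^{(m)}$ in the coordinates $\ul x^{p^m}$, that is, the Koszul complex on $P^{(m)}$ of the operators
\[
\frac{\gamma_i-1}{(q^{p^m}-1)x_i^{p^m}}\qquad(i=1,\dots,d).
\]
For $m=0$, it is the usual $q$-de Rham complex.

\begin{prop}\label{comp}
We have $\qO_P\simeq\Pri\hot_\W S$, and $P(\bullet)$ is the \v Cech nerve of $\qO_P\to P$ and consists of test algebras. The complex underlying $\qO_P$ is $\DR_P$, compatibly with the maps to $P$. The map to $\ol P$ identifies $H^0(\ol{\qO_P})$ with $R\otimes_{S^\sharp}\ol S=\ol P^{(m+1)}$.
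\end{prop}
\begin{proof}
We have $\phi^{m+1}(\xi_i)=(x_i+\xi_i)^N-x_i^N$. So, by (\ref{env}), a $\delta$-map $\wt P(1)\to G$ consists of a $\delta$-map $g:\wt P\to G$ and elements $y_i\in G$ with $\delta(y_i)=0$ and $y_i^N\equiv g(x_i)^N$ modulo $\omega$. The ring $\wt P/\omega$ is obtained from $R$ by adjoining $N$-th roots of its coordinates. By \'etaleness, the $y_i$ therefore amount to a second $\delta$-map $\wt P\to G$ agreeing with $g$ on $R$. By Lemma \ref{coprod}, $\wt P(\bullet)$ is the \v Cech nerve of $\Pri\to\wt P$. Hence $P(\bullet)$ is the \v Cech nerve of $C:=\Pri\hot_\W S\to P$, and its terms are test algebras by Lemma \ref{cell}.

By the Hodge--Tate comparison, $\ol C\in D^{\ge0}$ and $H^0(\ol C)=R\otimes\ol S$. Let $Q$ be the cofiber of $\ol C\to\ol P$, which is cellular. The fiber of the map from $\ol C$ to the $n$-th partial totalization of $\ol{P(\bullet)}$ is the $(n+1)$-st tensor power of $Q[-1]$ over $\ol C$, so it lies in $D^{\ge n+1}$. Thus $C\to\Tot P(\bullet)$ is an isomorphism after reduction, and hence is an isomorphism.

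Finally, we apply \cite[Theorems 16.18 and 16.22]{BS22} to the $q$-PD pair $(\W,([q]^{p^m}-1))$, with $[q]^{p^m}$ in place of $q$. They identify $\Pri$ with the $[q]^{p^m}$-de Rham complex of $\wt P^{(m)}$, compatibly with the evaluation at $\wt P^{(m)}$. Its base change to $S$ is $\DR_P$.
\end{proof}

\section{Maps between $q$-de Rham algebras}\label{sec2}

In this section, we recover a completion of $R$ from the $E_\infty$-algebra $C=\qO_P$. We keep the notation of Section \ref{sec1}. A \textit{point} of $C$ means an $S$-algebra map to a test algebra.

Recall that $W$ is right adjoint to the forgetful functor from $\delta$-rings to rings. Hence, for a free object $E$, a $\W$-algebra map $g:E\to T$ gives a $\delta$-map $E\to W(T)$, and then an $S^\sharp$-algebra map $g^\sharp:R\to T^\sharp$. It also gives a point of $C$ by restriction to $\Pri$.

\begin{prop}\label{pts}
{\rm (cf. \cite{BL22}, \cite{Dri24})} For a test algebra $T$, the space $\Map_S(C,T)$ is discrete, and there is a natural bijection
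\[
\Map_S(C,T)\simeq\Hom_{S^\sharp}(R,T^\sharp),\qquad z\mapsto z^\sharp,
\]
which sends the point given by $g:E\to T$ to $g^\sharp$. The map $R\otimes\ol S=H^0(\ol C)\to\ol T$ induced by $z$ is the reduction of $z^\sharp$.
\end{prop}
\begin{proof}
Let $g:E\to T$ and $g':E'\to T$ be maps from free objects. The space of paths between the corresponding points is the space of extensions of $(g,g')$ to $E\hot_\Pri E'$. By Lemma \ref{coprod} with $G=W(T)$, it is contractible if $g^\sharp=g'^\sharp$, and empty otherwise.

Put $X_i=x_i^N$, and let $\W\{\ul X\}$ be the free $\delta$-$\W$-algebra on the $X_i$. The ring
\[
J=\wt P^{(m+1)}\hot_{\W[\ul X]}\W\{\ul X\}
\]
is completely \'etale over $\W\{\ul X\}$, and we give it the induced $\delta$-structure. It is a free object, because $J/\omega$ is a completed polynomial algebra over $R$. For $G$ as in Lemma \ref{coprod}, every $S^\sharp$-algebra map $R\to G/\omega$ comes from a $\delta$-map $J\to G$: we lift the images of the $X_i$ and use \'etaleness. Let $M(T)\subset\Map_S(C,T)$ be the union of the components of the points which come from $J$. We have shown that $M(T)$ is discrete and equal to $\Hom_{S^\sharp}(R,T^\sharp)$.

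Now let $z:C\to T$ be any point. By Lemma \ref{cell}, $T'=T\hot_\Pri J$ is a cover of $T$. Its \v Cech nerve $T'^\bullet$ is a resolution of $T$, so $\Map_S(C,T)=\Tot\Map_S(C,T'^\bullet)$. The point $z$ lies in the union of components $\Tot M(T'^\bullet)$. By using the $V$-filtration, we see that $W(T'^\bullet)$ is a resolution of $W(T)$. Since $\omega$ is a non-zero-divisor in each term, $(T'^\bullet)^\sharp$ is a resolution of $T^\sharp$. Therefore $\Tot M(T'^\bullet)=M(T)$, and $z\in M(T)$. The last assertion is clear for a point which comes from $J$.
\end{proof}

Put $R_n=R\otimes_{S^\sharp}S_n^\sharp$ and $\wh R=\varprojlim R_n$. Each $z^\sharp$ induces maps $R_n\to T_n^\sharp$, so it extends to $\wh R$. Let $z_P:C\to P$ be the canonical point. The next calculation uses a decomposition of Witt vectors by fractional weights, as in the theory of the de Rham--Witt complex \cite{LZ04}.

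\begin{prop}\label{inv}
The point $z_P$ induces injections $R_n\to P_n^\sharp$ and an isomorphism $\wh R\simeq(P^\sharp)^\Gamma$.
\end{prop}
\begin{proof}
Let $\iota:\wt P\to W(P)$ be the $\delta$-map adjoint to $\wt P\to P$. It is $\Gamma$-equivariant and induces $z_P^\sharp$. Put $\wt P^{(u)}_j=\wt P^{(u)}\hot_\W W_j(S)$ and $\wh P^{(u)}=\varprojlim_j\wt P^{(u)}_j$. Let $\mathcal I$ consist of $(0,\ul0)$ and of the pairs $(u,\ul b)$ with $u\ge1$, $0\le b_i<p^u$ and $\ul b\notin p\Z^d$. We claim that the map
\begin{equation}\label{dec}
\bigoplus_{(u,\ul b)\in\mathcal I,\ u<n}\wt P^{(u)}_{n-u}\,\ul x^{\ul b}\to W_n(P),\qquad (y_{u,\ul b})\mapsto\sum V^u(\iota(y_{u,\ul b}))
\end{equation}
is bijective. The $V$-filtration of $W_j(S)$ induces a filtration of $\wt P^{(u)}_j$ whose $i$-th graded piece is $P^{(u+i)}$. For $s\in S$ and $f\in\wt P^{(u)}$, we have
\[
V^u\bigl(V^i([s])\,\iota(f\ul x^{\ul b})\bigr)=V^{u+i}\bigl([s]\,\iota(\phi^i(f)\ul x^{p^i\ul b})\bigr).
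\]
So, after shifting the filtration of each summand by $u$, the $r$-th graded piece of (\ref{dec}) is
\[
\bigoplus_{(u,\ul b)\in\mathcal I,\ u\le r}P^{(r)}\ul x^{p^{r-u}\ul b}\to P.
\]
The exponents run exactly once through $\{0,\dots,p^r-1\}^d$. So this is bijective by (\ref{basis}), which proves the claim. In particular, $R_n$ is a direct summand of $P_n^\sharp$, and each $\wh P^{(r)}$ is a direct summand of the $\W$-module $W(P)$.

We pass to the limit and divide by $\omega$. Since $\omega V^u(y)=V^u(\phi^u(\omega)y)$, we get a $\Gamma$-equivariant decomposition
\[
P^\sharp=\prod_{(u,\ul b)\in\mathcal I}\bigl(\wh P^{(u)}/\phi^u(\omega)\bigr)\ul x^{\ul b}.
\]
Fix $(u,\ul b)$ and put $r=u+m+1$. The corresponding factor is the direct sum of the modules
\[
\bigl(\wh P^{(r)}/\phi^u(\omega)\bigr)\ul x^{\ul c},\qquad 0\le c_i<p^r,\quad \ul c\equiv\ul b\pmod{p^u}.
\]
Here $\phi^u(\omega)$ is the $p^r$-th cyclotomic polynomial in $[q]$. So these are $\Z_p[\zeta_{p^r}]$-modules, on which $\gamma_i$ acts as multiplication by $\zeta_{p^r}^{c_i}$. They are $p$-torsion-free by Lemma \ref{reg} applied to $P$. Hence they have no nonzero invariants unless $\ul c=\ul0$, which forces $(u,\ul b)=(0,\ul0)$. The remaining summand is $\wh P^{(m+1)}/\omega=\wh R$, and $\Gamma$ acts trivially on it.
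\end{proof}

The following definition does not involve coordinates.

\begin{defi}
The \textit{untilt} $C^\sharp$ of a $q$-de Rham algebra $C$ is the $S^\sharp$-algebra of transformations $\Map_S(C,T)\to T^\sharp$ which are natural in the test algebra $T$. We denote by $C_n^\sharp$ its quotient by the ideal of those transformations all of whose values vanish in $T_n^\sharp$.
\end{defi}

\begin{thm}\label{aff}
\leavevmode
\begin{enumerate}
\item For $C=\qO_P$, we have $C^\sharp=\wh R$ and $C_n^\sharp=R_n$.
\item The mapping spaces between $q$-de Rham algebras of level $m$ over $S$ are discrete. The functor $C\mapsto(C^\sharp_n)_n$ is an equivalence onto the category of compatible systems of smooth $S_n^\sharp$-algebras which admit \'etale coordinates.
\item There is a natural isomorphism $C_n^\sharp\otimes_{S_n^\sharp}\ol S\simeq H^0(\ol C)$.
\item The isomorphism $(\Pri_{R/\W}\hot_\W S)_n^\sharp\simeq R_n$ is natural for all $S^\sharp$-algebra maps $R\to R'$.
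\end{enumerate}
\end{thm}
\begin{proof}
An element $a\in\wh R$ defines the transformation $z\mapsto z^\sharp(a)$. Consider the evaluation $C^\sharp\to P^\sharp$ at $z_P$. It is injective: any point $C\to T$ factors through $z_P$ after passing to the cover $T'=T\hot_CP$, and $T^\sharp\to T'^\sharp$ is injective. By Proposition \ref{pts}, we have $\gamma_i\circ z_P=z_P$, so the image consists of $\Gamma$-invariants. Now 1 follows from Proposition \ref{inv}.

Let $C'=\qO_{P'}$, with associated algebra $R'$. By Propositions \ref{comp} and \ref{pts},
\[
\Map_S(C,C')=\Tot\Map_S(C,P'(\bullet))=\Hom_{S^\sharp}\bigl(R,\ \mathrm{Eq}(P'^\sharp\rightrightarrows P'(1)^\sharp)\bigr).
\]
The two maps $P'\to P'(1)$ give the same point of $C'$, so the equalizer contains $\wh{R'}$. Since $\gamma_i\circ z_{P'}=z_{P'}$, the pair $(\mathrm{id},\gamma_i)$ extends to a map $P'(1)\to P'$, so the equalizer is contained in $(P'^\sharp)^\Gamma=\wh{R'}$. Thus $\Map_S(C,C')$ is the set $\Hom_{S^\sharp}(R,\wh{R'})$ of compatible systems of maps $R_n\to R'_n$. This bijection sends $f$ to $(z_{P'}\circ f)^\sharp$, which is the map induced by $f$ on untilts. Any system as in 2 is determined by an \'etale $\ol S[\ul x^N]$-algebra, so it comes from some $P$. This proves 2.

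The isomorphism in 3 is given by 1 and Proposition \ref{comp}. Its naturality for $f:C\to C'$ can be checked in $\ol{P'}\supset H^0(\ol{C'})$, where it is the last assertion of Proposition \ref{pts} for $z_{P'}\circ f$.

For 4, let $g:R\to R'$ be given. The composite $\Pri_{R/\W}\to\Pri_{R'/\W}\to\wt{P'}$ is the evaluation at $\wt{P'}$, regarded through $g$ as an object of the site of $R$. This object receives a morphism from $J$. So the resulting point $C\to P'$ corresponds to $z_{P'}^\sharp\circ g$, as required.
\end{proof}

\section{Gluing of $q$-de Rham algebras}\label{sec3}

In this section, we globalize Theorem \ref{aff}. By a \textit{smooth formal $S^\sharp$-scheme} we mean a compatible system $(X_n)_n$ of smooth $S^\sharp_n$-schemes.

Let $P$ be framed. Each affine open $U\subset\Spec\ol P$ lifts to a framed algebra $P_U$ over $P$. The rule $U\mapsto\qO_{P_U}$ defines a sheaf of $E_\infty$-algebras, since its values are complete and their reductions are de Rham complexes. We call this ringed space the \textit{standard model} attached to $P$.

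\begin{defi}
A \textit{$q$-de Rham space of level $m$} over $S$ is a topological space $X$ with a sheaf $\cC$ of $E_\infty$-$S$-algebras, such that $(X,\cC)$ is locally isomorphic to a standard model. Its \textit{special fiber} is the smooth $\ol S$-scheme $(X,\cH^0(\ol\cC))$. A \textit{morphism} is a morphism of spaces ringed in $E_\infty$-$S$-algebras which induces a morphism of schemes on the special fibers.
\end{defi}

\begin{thm}\label{glob}
Let $S$ be admissible. The $\infty$-category of $q$-de Rham spaces of level $m$ over $S$ is equivalent to the ordinary category of smooth formal $S^\sharp$-schemes, compatibly with special fibers. For a smooth $p$-adic formal scheme $Y$ over $S^\sharp$, the system $(Y\otimes S_n^\sharp)_n$ corresponds to $(Y,\Pri_{Y/\W}\hot_\W S)$.
\end{thm}
\begin{proof}
Call an open subset of $(X,\cC)$ a chart if it is isomorphic to a standard model. The charts form a basis. On the charts inside a standard model, $U\mapsto\cC(U)^\sharp_n$ is the structure sheaf of $\Spec R_n$, by Theorem \ref{aff}. Hence this rule defines a smooth $S_n^\sharp$-scheme $X_n$ with underlying space $X$, which lifts the special fiber.

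Our sheaves have values in $D^{\ge0}$, so they can be defined and compared on a basis. For a continuous map $f:X'\to X$, the space of maps $\cC\to f_*\cC'$ is therefore the space of compatible families of maps $\cC(U)\to\cC'(U')$, where $U,U'$ are charts with $f(U')\subset U$. By Theorem \ref{aff}.2, it is the set of compatible systems of maps $\cO_{X_n}\to f_*\cO_{X'_n}$. Such maps are local if and only if their reductions to $\ol S$ are. This gives a fully faithful functor.

Conversely, let $(X_n)_n$ be given. We apply the inverse of the equivalence in Theorem \ref{aff}.2 to the affine opens which admit \'etale coordinates. Inside each of them, the resulting presheaf is a standard model. So it defines a $q$-de Rham space with image $(X_n)_n$. The last assertion follows from Theorem \ref{aff}.4.
\end{proof}

\begin{cor}\label{tilt}
Let $\cO$ be the ring of integers of a complete algebraically closed extension of $\Q_p$. Put $\epsilon=(1,\zeta_p,\zeta_{p^2},\dots)\in\cO^\flat$ and $q=\epsilon^{1/N}$. Then
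\[
Y\mapsto(Y,\Pri_{Y/A_{\inf}}/p)
\]
is an equivalence from smooth $p$-adic formal $\cO$-schemes to $q$-de Rham spaces of level $m$ over $\cO^\flat$.
\end{cor}
\begin{proof}
For $S=\cO^\flat$, we have $\W=A_{\inf}$, and $\omega$ generates the kernel of $A_{\inf}\to\cO$. Since $S$ is perfect, $S_n^\sharp=\cO/p^n$.
\end{proof}

\begin{defi}\label{glue}
Let $\ol S\to S_0$ be a surjection with nilpotent kernel, and let $X$ be a smooth $S_0$-scheme. We say that the $q$-de Rham algebras of level $m$ over $S$ \textit{glue on $X$} if there is a $q$-de Rham space of level $m$ over $S$ whose special fiber becomes isomorphic to $X^{(m+1)}$ over $S_0$.
\end{defi}

The relative Frobenius is a homeomorphism, so such a space is a sheaf on $X$. \'Etale coordinates on an affine open $U\subset X$ determine a framed algebra $P$ lifting $U$. By Theorem \ref{glob} and the uniqueness of smooth affine lifts, the restriction of the sheaf to $U$ is isomorphic to the standard model attached to $P$. This explains the terminology. The next criterion may be compared with the criterion of Deligne--Illusie for lifting modulo $p^2$ \cite{DI87}.

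\begin{cor}\label{lift}
Let $X$ be a smooth proper scheme over an algebraically closed field $k$ of characteristic $p$. The following are equivalent.
\begin{enumerate}
\item $X$ lifts to a smooth formal scheme over the integers of a finite extension of $W(k)[1/p]$.
\item For some $q\in1+tk[[t]]$ with $q\ne1$, the $q$-de Rham algebras of level $m$ over $k[[t]]$ glue on $X$.
\end{enumerate}
\end{cor}
\begin{proof}
Condition 1 is the same for $X$ and $X^{(m+1)}$. Assume 2, and put $S=k[[t]]$. The $S_n^\sharp$ are Artinian local $W(k)$-algebras with residue field $k$. By Theorem \ref{glob}, the versal deformation ring $D$ of $X^{(m+1)}$ maps to $S^\sharp$, which is nonzero and $p$-torsion-free. So $D[1/p]\ne0$. Since $D$ is a quotient of a power series ring over $W(k)$, a maximal ideal of $D[1/p]$ gives 1.

Conversely, it suffices to map any $W(k)[u]/(h)$, with $h$ Eisenstein, to some $S^\sharp$. Let $S$ run through the integral closures of $k[[q-1]]$ in the finite subextensions of an algebraic closure of $k((q-1))$. Each of them is isomorphic to $k[[t]]$. Let $S_\infty$ be the completion of their union. By \cite[Theorem 3.7]{Sch12}, $\cO=S_\infty^\sharp$ is the ring of integers of an algebraically closed field. Put $B=\varinjlim S^\sharp$. An element of $VW(S)$ is divisible by $p$ in $W(S^{1/p})$, so
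\[
B/p=\varinjlim S/(q-1)^{p^m(p-1)}=\cO/p.
\]
Both rings are $p$-torsion-free, so $B/p^n=\cO/p^n$ for all $n$. Choose $y\in B$ sufficiently close to a root of $h$ in $\cO$. Then, for some $c$, the element $h'(y)^2$ divides $p^c$ in $\cO$, and $h(y)\in p^{c+1}B$. Since $1+pB$ consists of units, $h'(y)^2$ divides $p^c$ in $B$ too. Thus $h(y)\in p\,h'(y)^2S^\sharp$ for some $S$, and Newton's method gives a root of $h$ in $S^\sharp$.
\end{proof}

\section{$q$-de Rham complexes over ramified bases}\label{sec4}

In this section, we study coordinate independence relative to a base ring $A$. Let $\mathrm{Sm}_A$ be the category of $A$-algebras which admit \'etale coordinates, with all $A$-algebra maps as morphisms. Let $S$ be an admissible ring with a map $A\to S$, and let $\mathrm{Fr}^{m+1}:A\to\ol S$ be the map $a\mapsto a^N$.

\begin{defi}
A \textit{$q$-de Rham theory of level $m$} over $A$ with coefficients in $S$ is a functor $\cF$ from $\mathrm{Sm}_A$ to $q$-de Rham algebras of level $m$ over $S$, together with a natural isomorphism of $\ol S$-algebras
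\[
\eta:H^0(\ol{\cF(B)})\simeq B\otimes_{A,\mathrm{Fr}^{m+1}}\ol S.
\]
\end{defi}

For $m=0$, a functor deforming the de Rham algebra has such an $\eta$ by the Cartier isomorphism. By Theorem \ref{aff} and the uniqueness of smooth affine lifts, every choice of coordinates on $B$ admits an isomorphism $\cF(B)\simeq\qO_{B\hot_AS}$ which is compatible with $\eta$. As in \cite{LM21}, we study a theory through its value on the affine line.

\begin{thm}\label{class}
A $q$-de Rham theory of level $m$ has no nontrivial automorphisms. The isomorphism classes of theories correspond bijectively to the ring homomorphisms $\sigma:A\to S^\sharp$ lifting $\mathrm{Fr}^{m+1}$. The theory attached to $\sigma$ is
\[
\cF_\sigma(B)=\Pri_{(B\hot_{A,\sigma}S^\sharp)/\W}\hot_\W S.
\]
In particular, every theory extends to all smooth $A$-algebras.
\end{thm}
\begin{proof}
By Theorem \ref{aff}, a theory is a compatible system of functors $\cG_n$ from $\mathrm{Sm}_A$ to smooth $S_n^\sharp$-algebras lifting $B\mapsto B\otimes_{A,\mathrm{Fr}^{m+1}}\ol S$. A map of flat $S_n^\sharp$-modules is bijective if it is so over $\ol S$. Hence $\cG_n$ preserves finite coproducts, and $\mathbb A=\Spec\cG_n(A[x])$ is a ring scheme lifting $\mathbb G_a$.

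The group scheme $\Spec\cG_n(A[x^{\pm1}])$ lifts $\mathbb G_m$. By the rigidity of tori \cite[Exp.~IX, X]{SGA3}, it has a unique isomorphism with $\mathbb G_m$ lifting the identity. Its action on $\mathbb A$ gives a grading of $\cG_n(A[x])$ lifting that of $\ol S[x]$. The part of degree one is free of rank one. Let $t$ be its generator which takes the value $1$ at the unit of $\mathbb A$. Then $\cG_n(A[x])=S_n^\sharp[t]$. The multiplication of $\mathbb A$ is equivariant in each variable, so it sends $t$ to a multiple of $t\otimes t$. The zero section and the addition are equivariant, so they send $t$ to $0$ and to a linear combination of $t\otimes1$ and $1\otimes t$. By the unit axioms, all three coefficients are $1$.

For $b\in B$, let $\rho_B(b)\in\cG_n(B)$ be the image of $t$ under the map induced by $A[x]\to B$, $x\mapsto b$. By the above, $\rho_B$ is a natural ring homomorphism lifting $b\mapsto b\otimes1$, and it is compatible with changing $n$. The maps $\rho_A$ define $\sigma:A\to S^\sharp$. The natural map $B\otimes_{A,\sigma}S_n^\sharp\to\cG_n(B)$ is bijective over $\ol S$, hence bijective. So the theory is $\cF_\sigma$ by Theorem \ref{aff}.4. An isomorphism of theories preserves $t$ and therefore $\rho$. So it preserves $\sigma$, and it is unique.
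\end{proof}

\begin{cor}\label{delta}
\leavevmode
\begin{enumerate}
\item Over $A=\Z$ there is exactly one theory. If $p$ is nilpotent in $A$ and $S\ne0$, there is none.
\item Let $A$ be $p$-complete and $p$-torsion-free, $S=A[[q-1]]$ and $m=0$. Each Frobenius lift on $A$ gives a theory, and different lifts give non-isomorphic theories. The ring $A$ has a Frobenius lift if and only if there is a theory whose class is invariant under $q\mapsto q^a$ for all $a\in\mu_{p-1}(\Z_p)$.
\end{enumerate}
\end{cor}
\begin{proof}
Assertion 1 follows from Theorem \ref{class} and Lemma \ref{reg}. For 2, the automorphism $g_a:q\mapsto q^a$ of $S$ induces one of the prism $(\W,(\omega))$. By base change, it takes $\cF_\sigma$ to $\cF_{g_a\sigma}$. A Frobenius lift $\phi$ gives the invariant map $\sigma:A\xrightarrow{\phi}A\to W(A)\to S^\sharp$. We recover $\phi$ by composing with the projection $S^\sharp\to S/(p)_q=A\otimes_{\Z_p}\Z_p[\zeta_p]$. For any invariant $\sigma$, this composite lands in the Galois invariants $A$ and lifts the Frobenius.
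\end{proof}

To obtain a strong non-existence theorem, we now discard the multiplication and all higher homotopies. Let $A$ be $p$-torsion-free with $p$-adic completion $\wh A$, and put $S=\wh A[[q-1]]$.

\begin{defi}
The $q$-de Rham complex of level $m$ is \textit{weakly functorial} over $A$ if the assignment
\[
A[x_1,\dots,x_d]\mapsto\DR_{S[\ul x]^\wedge}
\]
extends to a functor from these $A$-algebras to the ordinary derived category $D(S)$, which induces the usual maps on the Frobenius twists $H^0(\ol{\DR_{S[\ul x]^\wedge}})=(A/p)[\ul x^N]$.
\end{defi}

Put $A_n=S/((p)_{q^{p^n}})=\wh A\otimes_{\Z_p}\Z_p[\zeta_{p^{n+1}}]$. The element $q-1$ is a non-zero-divisor in $A_n$, and $A_n/(q-1)=A/p$.

\begin{prop}\label{frob}
Assume that the $q$-de Rham complex of level $m$ is weakly functorial over $A$. Then, for every $n\ge m$, there is a ring homomorphism $\sigma_n:A\to A_n$ such that
\begin{equation}\label{cong}
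\sigma_n(a)\equiv a^{p^{n+1}}\pmod{q-1}\qquad(a\in A).
\end{equation}
\end{prop}
\begin{proof}
The $i$-th operator defining $\DR$ sends the monomial $\ul x^{p^m\ul c}$ to $(c_i)_{q^{p^m}}\ul x^{p^m\ul c}/x_i^{p^m}$. In $A_n$, the coefficient is zero if $p^{n+1-m}$ divides $c_i$, and a non-zero-divisor otherwise. So
\[
H^0(\DR_{S[\ul x]^\wedge}\otimes^L_SA_n)=A_n[\ul x^{p^{n+1}}]^\wedge
\]
(cf. \cite[Proposition 3.4]{Sch17}). By restricting to linear substitutions, we regard this as a functor $H$ from the modules $M=A^d$ to complete $(q-1)$-torsion-free $A_n$-modules. The natural map $H(M)/(q-1)\to(A/p)[\ul x^N]$ is injective. Hence, as functors,
\[
H(M)/(q-1)=\Sym_{A/p}\bigl((M/p)^{(n+1)}\bigr).
\]

We extract an additive functor by the method of Dold--Puppe \cite{DP61}. Let $B_\bullet M$ be the nerve of the abelian group $M$, so that $B_jM=M^j$. Let $\cH(M)$ be the chain complex of the simplicial module $H(B_\bullet M)/H(0)$; note that $H(0)$ is a natural direct summand. This complex is complete. Modulo $q-1$, it is the reduced bar complex of a symmetric algebra. So
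\[
H_i(\cH(M)/(q-1))=\textstyle\bigwedge^i(M/p)^{(n+1)}\quad(i\ge1),\qquad H_0(\cH(M)/(q-1))=0.
\]
A complete complex whose reduction is $(A/p)[i]$ is isomorphic to $A_n[i]$. Indeed, its $(i-1)$-st homology vanishes by the derived Nakayama lemma, so a generator lifts, and the same lemma applies to the cone. In particular, $\cH(A)\simeq A_n[1]$. The inclusions and projections of $A^2$ make $\cH(A)^{\oplus2}$ a direct summand of $\cH(A^2)$. The complement has reduction $(A/p)[2]$, so its $H_1$ vanishes. Therefore
\[
H_1(\cH(A^2))=H_1(\cH(A))\oplus H_1(\cH(A)).
\]

Let $\sigma_n(a)\in A_n$ be the scalar by which the map $a:A\to A$ acts on $H_1(\cH(A))\simeq A_n$. By functoriality, $\sigma_n$ is multiplicative and unital. By factoring $a+b$ as $A\xrightarrow{(a,b)}A^2\xrightarrow{+}A$ and using the last display, we see that it is additive. Reduction modulo $q-1$ gives (\ref{cong}).
\end{proof}

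From now on, $k$ is a perfect field of characteristic $p$, and $K$ is a totally ramified extension of $K_0=W(k)[1/p]$ of degree $e$. In an algebraic closure of $K$, put $L_n=K_0(\zeta_{p^{n+1}})$ and $L_\infty=\bigcup L_n$.

\begin{lem}\label{cyc}
Let $A=\cO_K$. If ring homomorphisms $\sigma_n:A\to A_n$ satisfying {\rm(\ref{cong})} exist for all $n\ge m$, then $K\subset L_m$.
\end{lem}
\begin{proof}
We may assume that $e\ge2$. Let $\pi$ be a uniformizer, with Eisenstein polynomial $h\in W(k)[u]$. Let $h_n$ be obtained by applying $\phi^{n+1}$ to the coefficients of $h$, and put $K^{[n]}=K_0[u]/(h_n)$. Since $k$ is perfect, (\ref{cong}) implies that $\sigma_n$ restricts to $\phi^{n+1}$ on $W(k)$. So, if $f(q)\in\cO_K[[q-1]]$ lifts $\sigma_n(\pi)$, then
\begin{equation}\label{eis}
h_n(f(q))=(p)_{q^{p^n}}\cdot g(q)
\end{equation}
for some $g\in\cO_K[[q-1]]$. By (\ref{cong}), $f(1)\in\pi^2\cO_K$. Hence $h_n(f(1))\equiv h_n(0)$ modulo $p\pi$, and $g$ is a unit. Reducing (\ref{eis}) modulo $\pi$, we find that the Weierstrass degree of $f$ is
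\[
\nu=p^n(p-1)/e=[L_n:K_0]/e.
\]

Let $\alpha$ be a root of $h_n$. Then $f-\alpha$ has $\nu$ zeros in the disc $|q-1|<1$. By (\ref{eis}), they are distinct primitive $p^{n+1}$-th roots of unity. This has two consequences.
\begin{enumerate}
\item[(i)] We have $\alpha\in KL_n$. So $K^{[n]}$ embeds in $KL_\infty$ over $K_0$.
\item[(ii)] If $K^{[n]}\simeq K$ over $K_0$, then $K\subset L_n$. Indeed, we can take $\alpha\in K$. Then $\mathrm{Gal}(KL_n/K)$ acts freely on the $\nu$ zeros of $f-\alpha$, so $[KL_n:K_0]\le e\nu=[L_n:K_0]$.
\end{enumerate}

The Galois closure of $KL_\infty/K_0$ has a topologically finitely generated Galois group. So $KL_\infty$ has only finitely many subextensions of degree $e$. By (i), two of the fields $K^{[n]}$ are isomorphic. Thus $K$ is isomorphic to its twist by $\phi^s$ for some $s\ge1$. Taking $n\ge m$ with $s\mid n+1$, we get $K\subset L_n$ by (ii). Then $K$ is the compositum of $K_0$ with a subfield of $\Q_p(\zeta_{p^{n+1}})$, so it is isomorphic to all its twists. Now we can apply (ii) with $n=m$.
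\end{proof}

\begin{thm}\label{ram}
Put $S=\cO_K[[q-1]]$. The following are equivalent.
\begin{enumerate}
\item $K\subset K_0(\zeta_{p^{m+1}})$.
\item There is a $q$-de Rham theory $\cF$ of level $m$ over $\cO_K$ with coefficients in $S$, with a natural isomorphism of $E_\infty$-algebras
\[
\cF(B)/(q-1)\simeq R\Gamma_{\rm crys}((B/p)^{(m)}/\cO_K).
\]
\item The $q$-de Rham complex of level $m$ is weakly functorial over $\cO_K$.
\end{enumerate}
If $k=\ol\F_p$, they are also equivalent to the following.
\begin{enumerate}
\item[4.] For every smooth projective $X\to\Spec\cO_K$ of relative dimension two, the $q$-de Rham algebras of level $m$ over $S$ glue on $X\otimes\cO_K/p$.
\end{enumerate}
\end{thm}

For $m=0$, the right hand side in 2 is the $p$-completed de Rham complex of $B$.

\begin{proof}
Assume 1. Let $\tau:\cO_K\to\cO_{L_m}$ be the inclusion followed by the automorphism which is $\phi^{m+1}$ on $W(k)$ and fixes $\zeta_{p^{m+1}}$. We give $\W_0=W(k)[[q-1]]$ the $\delta$-structure with $\delta(q)=0$. The inclusion $\W_0\subset S$ is adjoint to a $\delta$-map $\W_0\to\W$, which sends $q$ to $[q]$. We define
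\[
\sigma:\cO_K\xrightarrow{\tau}\cO_{L_m}=\W_0/((p)_{q^{p^m}})\to S^\sharp.
\]
Its reduction to $\ol S=\cO_K/p$ is given by $\phi^{m+1}$ on $W(k)$ and kills $\pi$. Since $e\le p^m(p-1)$, this reduction is $\mathrm{Fr}^{m+1}$. By base change,
\[
\cF_\sigma(B)=\Pri_{(B\hot_{\cO_K,\tau}\cO_{L_m})/\W_0}\otimes_{W(k)}\cO_K.
\]
By the crystalline comparison \cite[Theorem 5.2]{BS22}, its reduction modulo $q-1$ is
\[
R\Gamma_{\rm crys}((B/\pi)^{(m)}/W(k))\otimes_{W(k)}\cO_K.
\]
The inequality for $e$ also shows that $\mathfrak a=(p,\pi^{p^m})$ is a PD ideal of $\cO_K$. The $p^m$-th power map $\cO_K/p\to\cO_K/\mathfrak a$ factors through $k$. So $(B/p)^{(m)}$ and $(B/\pi)^{(m)}$ have the same base change to $\cO_K/\mathfrak a$. By \cite[Theorems 5.17 and 7.8]{BO78}, both the last display and the right hand side in 2 are the crystalline cohomology of this base change over $(\cO_K,\mathfrak a)$. This proves 2. Applying Theorem \ref{glob} to the base change of $X$ along $\sigma$ gives 4, for any $k$ and in any dimension.

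Condition 2 implies 3 by Proposition \ref{comp}, and 3 implies 1 by Proposition \ref{frob} and Lemma \ref{cyc}.

Finally, assume 4 and $k=\ol\F_p$. By Krasner's lemma, $\cO_K$ is the completed strict henselization of the integers of a number field at a prime. Vakil's theorem \cite[Theorem 1.1]{Vak06} states that every singularity of finite type over $\Z$ occurs, up to smooth morphisms, on the versal deformation space of a smooth projective surface with very ample canonical bundle. So there is such a surface over $k$ with a versal, not necessarily minimal, deformation over $D=\cO_K[[t_1,\dots,t_r]]$. Setting $t_i=0$ and algebraizing by means of the canonical bundle, we get a smooth projective $X$ over $\cO_K$.

The scheme $(X\otimes\cO_K/p)^{(m+1)}$ is induced from the versal deformation by
\[
D\to\cO_K\xrightarrow{\mathrm{Fr}^{m+1}}\ol S.
\]
By 4 and Theorem \ref{glob}, it lifts compatibly to the Artinian local rings $S_n^\sharp$, which we regard as $W(k)$-algebras through $\phi^{m+1}$. By versality, the displayed map lifts to $D\to S^\sharp$. Restricting it gives a map $\cO_K\to S^\sharp$ lifting $\mathrm{Fr}^{m+1}$. The $j$-th ghost component $w_j$ induces a map $S^\sharp\to A_{m+j}$, and $w_j\equiv w_0^{p^j}$ modulo $p$. So the composites $\cO_K\to A_{m+j}$ satisfy (\ref{cong}), and Lemma \ref{cyc} gives 1.
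\end{proof}

\begin{rem}
\leavevmode
\begin{enumerate}
\item If $K/K_0$ is not abelian, no level gives a functorial complex, even when $e\le p-1$. For $K=\Q_2(\sqrt2)$, the smallest possible level is $2$, although $e\le p^m(p-1)$ holds already for $m=1$.
\item Let $p=2$ and $m=0$, so that $A_0=\wh A$. By Corollary \ref{delta} and Proposition \ref{frob}, the $q$-de Rham complex over a $2$-complete $2$-torsion-free ring $A$ is weakly functorial if and only if $A$ has a $\delta$-structure.
\item Proposition \ref{frob} also applies to number rings. For example, there is no ring map $\Z[i]\to\Z_2[i]$ sending $i$ to an element congruent to $i^2$ modulo $2$. So the $q$-de Rham complexes of smooth $\Z[i]$-algebras do not form a functor deforming the de Rham complex. Our existence results are $p$-adic, and we make no claim about assembling them over all primes.
\end{enumerate}
\end{rem}

\end{document}
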